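\documentclass{article}
\usepackage[leqno,intlimits]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\numberwithin{equation}{section}

\newcommand*{\Zb}{\mathbb Z}
\newcommand*{\Rb}{\mathbb R}
\newcommand*{\om}{\omega}
\newcommand*{\la}{\lambda}
\newcommand*{\vr}{\varrho}
\newcommand*{\te}{\theta}
\newcommand*{\al}{\alpha}
\newcommand*{\Ev}{\mathbf E}
\newcommand*{\Pv}{\mathbf P}
\newcommand*{\Vv}{\mathbf{Var}}
\newcommand*{\Cv}{\mathbf{Cov}}
\newcommand*{\Fc}{\mathcal F}
\newcommand*{\ind}{\mathbf 1}
\newcommand*{\e}[1]{\mathrm e^{#1}}
\newcommand*{\di}{\,\mathrm d}
\newcommand*{\head}[1]{\par\bigskip\noindent\textbf{#1}\par\nopagebreak
\smallskip\noindent\ignorespaces}

\begin{document}

\title{A short proof of the order of current variance and diffusivity
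in the asymmetric simple exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bal\'azs and
Sepp\"al\"ainen that a second class particle in the stationary asymmetric
simple exclusion process fluctuates on the scale $t^{2/3}$. The argument
covers all moments and gives tail bounds of matching exponential order.
\end{abstract}

\section{Introduction}

In the asymmetric simple exclusion process (ASEP) each site of $\Zb$ holds
at most one particle. A particle jumps at rate $p$ to its right neighbor and
at rate $q=1-p$ to its left neighbor, provided the target site is empty.
Throughout, $0\le q<p\le1$. The Bernoulli product measure of any density
$\vr$ is invariant; see Liggett \cite{ips} for this and for general
background.

Ferrari and Fontes \cite{se} showed that the stationary current seen by a
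moving observer has variance of order $t$, unless the observer travels at the
characteristic speed $V^\vr=(p-q)(1-2\vr)$. At that speed the order predicted
by \cite{vBKS85} is $t^{2/3}$. Bal\'azs and Sepp\"al\"ainen \cite{BS} proved
the prediction, building on work of Cator and Groeneboom \cite{cuberoot} and
on \cite{third}. Their main theorem concerns the position $Q(t)$ of a second
class particle: $\Ev|Q(t)-V^\vr t|^m$ has order $t^{2m/3}$ for $1\le m<3$.

The simplest proof of this theorem known to us is a later one by the same
authors \cite{BS2}, generalized in \cite{BKS}. It first derives identities
that express the variance and the mean of the current through $Q(t)$. It then
constructs a coupling that keeps second class particles of different
densities ordered, a property called {\sl microscopic concavity}, and bounds
a random walk of labels in a changing environment. Both halves of the theorem
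come from Chebyshev estimates for currents, whose variances are converted back
into moments of $Q(t)$.

A second line of work begins with a moment generating function found by Rains
\cite{rains} in last-passage percolation. Emrah, Janjigian and
Sepp\"al\"ainen \cite{EJS} rederived it by a change of measure and used it to
bound exit points of geodesics. Landon and Sosoe \cite{LS} carried this method
to the stochastic six vertex model, which, unlike ASEP, is defined in a
quadrant. They constructed a microscopic concavity coupling for that model
and then passed to the ASEP limit. This gave an upper bound of the form
$C\exp(-cu^3/t^2)$ for the probability of a moderate deviation of $Q(t)$ of
size $u$.

The proof in this paper stays with ASEP and uses only its basic coupling. It
rests on three lemmas.
\begin{itemize}
\item Lemma \ref{lm:comp} compares second class particles in ordered
configurations. Its two inequalities are in substance those of
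\cite[Sections 3 and 4]{BS2}, and the use of labeled discrepancies goes back
to \cite{fks}. Here both inequalities are read off one three-term recursion,
so no order-preserving coupling has to be built.
\item Lemma \ref{lm:exp} is Rains' identity for ASEP. After the change of
measure of \cite{EJS} it reduces to a telescoping sum in the generator. This
replaces the passage through the vertex model.
\item Lemma \ref{lm:sum} lowers the density one site at a time, in the manner
of Lindeberg's replacement method. It writes a difference of {\sl mean}
currents as a sum of tail probabilities of second class particles.
\end{itemize}
The upper bound follows from the first two lemmas by the Cauchy--Schwarz
argument of \cite{EJS,LS}. The lower bound follows from the third, from the
upper bound, and from the change of measure on a segment introduced in
\cite{BS}. The last two ingredients were combined for last-passage
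percolation in \cite{SS,EJS}. What Lemma \ref{lm:sum} adds is that current
fluctuations drop out of this step altogether. Neither half of the proof uses
the variance identity or the formula for $\Ev Q(t)$. We also obtain a lower
bound $\exp(-Cu^3/t^2)$ to match the tail estimate of \cite{LS}; we have not
seen this stated for ASEP.

\smallskip

{\sl Notation.} Configurations are ordered sitewise. Positive constants are
denoted by $c$ and $C$, with or without subscripts. They depend at most on $p$
and $\vr$, and $C$ need not be the same at each appearance.

\section{The exclusion process and the results}

\head{Construction, heights and second class particles}
Attach to each bond $(i,i+1)$ a rate one Poisson clock $N_i$. Each ring
carries an arrow that points right with probability $p$ and left with
probability $q$. Clocks and arrows are independent of each other and of all
initial data. A right arrow sorts the pair of occupation variables
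$(\om_i,\om_{i+1})\in\{0,1\}^2$ into increasing order, and a left arrow sorts
it into decreasing order. Almost surely the bonds that do not ring during
$[0,t]$ cut $\Zb$ into finite {\sl blocks}, which evolve separately up to time
$t$. This defines the ASEP $\om(\cdot)$ for every initial configuration
$\om=\om(0)$ at once, and is called the {\sl basic coupling}. Sorting is
monotone, so $\eta\le\om$ implies $\eta(t)\le\om(t)$.

The {\sl height} $h^\om_x(t)$ is defined at time zero by $h^\om_0(0)=0$ and
$h^\om_{i-1}(0)-h^\om_i(0)=\om_i$. Afterwards $h^\om_x(t)-h^\om_x(0)$ is the
net number of jumps from $x$ to $x+1$. Thus $h_x^\om(t)$ is the net current
seen by an observer who moves from $1/2$ to $x+1/2$ in time $t$. The bound
\begin{equation}
\sup_{\tau\le t}|h^\om_x(\tau)|\le|x|+N_x(t)\label{eq:dom}
\end{equation}
will justify taking limits in expectations of heights and their exponentials.

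If $\eta\le\om$, the sites where $\eta(t)$ and $\om(t)$ differ are called
{\sl discrepancies}. They are conserved and make nearest-neighbor steps. Hence
we can label them as $\dotsb<X_k(t)<X_{k+1}(t)<\dotsb$, with $k$ in a fixed
interval of integers, so that $X_k(0)\le0$ exactly when $k\le0$. Then
\begin{equation}
h^\om_x(t)-h^\eta_x(t)=\#\{k\le0:X_k(t)>x\}-\#\{k\ge1:X_k(t)\le x\}.
\label{eq:count}
\end{equation}
Indeed, the two sides agree at time zero, and they change by the same amount
whenever a discrepancy crosses $(x,x+1)$.

Let $\om^+$ and $\om^-$ be the initial configuration $\om$ with the origin
filled and emptied, respectively. The {\sl second class particle} $Q^\om(t)$
is the only discrepancy between $\om^-(t)$ and $\om^+(t)$. It starts at the
origin and does not depend on $\om_0$.

All product initial distributions are realized with one i.i.d.\ sequence
$\{U_i\}$, uniform on $(0,1)$: site $i$ {\sl has density} $\vr$ if
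$\om_i=\ind\{U_i<\vr\}$. We write $h^{\la,\vr}$ and $Q^{\la,\vr}$ when sites
$i\le0$ have density $\la$ and sites $i\ge1$ have density $\vr$. In the
stationary case $\la=\vr$ we write $h^\vr$ and $Q^\vr$. The mean net jump rate
across a bond is then $f(\vr)=(p-q)\vr(1-\vr)$, so
\begin{equation}
\Ev h^\vr_x(t)=tf(\vr)-\vr x.\label{eq:mean}
\end{equation}
Note that $V^\vr=f'(\vr)$.

\head{Moments, current variance and diffusivity}
Here is the main result.

\begin{tm}\label{tm:main}
Let $0\le q=1-p<p\le1$ and $\vr\in(0,1)$. There are constants
$1\le t_0,C<\infty$ such that, for all real $m\ge1$ and all $t\ge t_0$,
\[
C^{-1}\le\Ev\biggl|\frac{Q^\vr(t)-V^\vr t}{t^{2/3}}\biggr|^m\le(Cm)^m.
\]
\end{tm}

For $1\le m<3$ the right side is at most $(3C)^3$, and we recover the main
theorem of \cite{BS}. The underlying tail bounds are Propositions \ref{pr:ub}
and \ref{pr:lb}.

The two corollaries drawn in \cite{BS} follow as well. Let
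$J^\vr(t)=h^\vr_{[V^\vr t]}(t)$ be the current across the characteristic,
where $[\,\cdot\,]$ rounds towards zero.

\begin{cor}\label{cor:curr}
For all large $t$, \ $C^{-1}t^{2/3}\le\Vv J^\vr(t)\le Ct^{2/3}$.
\end{cor}

This is proved at the end of Section \ref{sc:lb}. The {\sl diffusivity} of the
stationary process is
\[
D(t)=\frac1{t\vr(1-\vr)}\sum_{i\in\Zb}(i-V^\vr t)^2\,\Cv(\om_i(t),\om_0(0)).
\]
Conditioning on $\om_0(0)$ shows that the covariance equals
$\vr(1-\vr)\Ev[\om_i^+(t)-\om_i^-(t)]=\vr(1-\vr)\Pv\{Q^\vr(t)=i\}$. So the
next statement is the case $m=2$ of the theorem.

\begin{cor}
For $t\ge t_0$, \ $C^{-1}t^{1/3}\le D(t)\le Ct^{1/3}$.
\end{cor}

\section{Upper bound}

We bound the tail of the second class particle by an exponential moment of a
height difference, and then compute the exponential moments that are needed.

\head{Comparing second class particles}
The first inequality below says that extra particles slow a second class
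particle down. The second is the link with heights.

\begin{lm}\label{lm:comp}
Let $\eta\le\om$ be initial configurations, $x\in\Zb$ and $t\ge0$. Let
$s\ge0$ satisfy $q\e{s}\le p$. Then
\begin{align}
\Pv\{Q^\om(t)>x\}&\le\Pv\{Q^\eta(t)>x\},\label{eq:mono}\\
\Pv\{Q^\om(t)>x\}&\le\Ev\exp\bigl\{s\bigl(h^\om_x(t)-h^\eta_x(t)\bigr)\bigr\}.
\label{eq:link}
\end{align}
\end{lm}

\begin{proof}
By conditioning we may take $\eta$ and $\om$ deterministic. Let $X_k$ be the
discrepancies between $\eta^-$ and $\om^+$, so that $X_0(0)=0$. Both $\om^-$
and $\eta^+$ lie between $\eta^-$ and $\om^+$. Therefore $Q^\om=X_a$ and
$Q^\eta=X_b$ for time-dependent labels $a$ and $b$ that start at $0$. Put
\[
K=1-h^{\om^+}_x(t)+h^{\eta^-}_x(t).
\]
By \eqref{eq:count}, $X_k(t)>x$ if and only if $k\ge K$. Also by
\eqref{eq:count}, $h^{\om^+}-h^\om\le1-\om_0$ and
$h^\eta-h^{\eta^-}\le\eta_0$. Since $\eta_0\le\om_0$, this gives
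\begin{equation}
-K\le h^\om_x(t)-h^\eta_x(t).\label{eq:K}
\end{equation}

Call a ring {\sl hidden} if both sites of its bond hold discrepancies just
before it. On such a bond $\eta^-$ reads $(0,0)$ and $\om^+$ reads $(1,1)$, so
the arrow has no effect on these two processes. Give every ring an independent
spare arrow, and let all processes use the spare one at hidden rings. The
choice depends only on the past, so the joint law of the processes is
unchanged. Now the paths $X_k(\cdot)$, the hidden rings and $K$ are measurable
with respect to the $\sigma$-field $\Fc$ of the clocks and the original
arrows, and the spare arrows are independent of $\Fc$.

Up to time $t$ the labels $a$ and $b$ can change only at the finitely many
hidden rings in the block of the origin. Consider one, between $X_{k-1}$ and
$X_k$. If $b\in\{k-1,k\}$, then $Q^\eta$ is the only particle of $\eta^+$ on
the bond, so $b$ becomes $k$ with probability $p$ and $k-1$ with probability
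$q$. If $a\in\{k-1,k\}$, then $Q^\om$ is the only hole of $\om^-$ on the bond,
and the same holds for $a$ with $p$ and $q$ exchanged. Hence the ring changes
the nonincreasing sequences $A_j=\Pv\{a\ge j\,|\,\Fc\}$ and
$B_j=\Pv\{b\ge j\,|\,\Fc\}$ only at $j=k$, where the new values are
\[
A_k'=qA_{k-1}+pA_{k+1},\qquad B_k'=pB_{k-1}+qB_{k+1}.
\]
Initially $A_j=B_j=\ind\{j\le0\}$, so
\begin{equation}
A_j\le B_j\quad\text{and}\quad A_j\le\e{-sj}\qquad\text{for all }j\in\Zb.
\label{eq:ind}
\end{equation}
Each update preserves \eqref{eq:ind}, because
\[
A_k'\le qB_{k-1}+pB_{k+1}\le B_k'
\quad\text{and}\quad
A_k'\le(q\e{s}+p\e{-s})\e{-sk}\le\e{-sk}.
\]
Here we used $p>q$, $B_{k-1}\ge B_{k+1}$, and
$q\e{s}+p\e{-s}-1=(1-\e{-s})(q\e{s}-p)\le0$. Thus \eqref{eq:ind} holds at time
$t$. Set $j=K$, take expectations, and use \eqref{eq:K}.
\end{proof}

\head{An exponential identity}
Parametrize densities by $r(\al)=\e{\al}/(1+\e{\al})$, so that $r'=r(1-r)$.
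Given $x\in\Zb$ and $t\ge0$, define
\[
\Lambda(\al)=(p-q)t\,r(\al)+x\log(1-r(\al)).
\]
Its derivatives are
\begin{equation}
\Lambda'(\al)=tf(r(\al))-r(\al)x,\qquad
\Lambda''(\al)=r'(\al)\bigl(V^{r(\al)}t-x\bigr).\label{eq:der}
\end{equation}

\begin{lm}\label{lm:exp}
Let $\la=r(\al)$ and $\vr=r(\beta)$ with arbitrary $\al,\beta\in\Rb$. Then
\[
\Ev\exp\bigl\{(\beta-\al)h_x^{\la,\vr}(t)\bigr\}
=\exp\{\Lambda(\beta)-\Lambda(\al)\}.
\]
\end{lm}

\begin{proof}
Put $\te=\beta-\al$ and denote the left side by $M(t)$. Initially
$\Ev\e{-\te\om_i}=\frac{1-\vr}{1-\la}$ for $i\ge1$ and
$\Ev\e{\te\om_i}=\frac{1-\la}{1-\vr}$ for $i\le0$. Hence
$M(0)=\bigl(\frac{1-\vr}{1-\la}\bigr)^x$, and it remains to prove
\begin{equation}
M(t)=M(0)+(p-q)(\vr-\la)\int_0^tM(\tau)\di\tau.\label{eq:ode}
\end{equation}

For $L>|x|$ run the process on the sites $-L,\dots,L$, using only the bonds
between them. Let $G$ be the generator of this finite Markov chain and $\nu$
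the Bernoulli($\la$) product measure on its state space. The contents of sites
$i$ and $i+1$ are exchanged at rate
$p\om_i(1-\om_{i+1})+q\om_{i+1}(1-\om_i)$. The exchange preserves $\nu$ and
changes this rate by $(p-q)(\om_{i+1}-\om_i)$. So for every function $\varphi$,
\begin{equation}
\int G\varphi\di\nu=(p-q)\sum_{i=-L}^{L-1}\int(\om_{i+1}-\om_i)\varphi\di\nu
=(p-q)\int(\om_L-\om_{-L})\varphi\di\nu.\label{eq:gen}
\end{equation}

With $S_y(\om)=\sum_{y<i\le L}\om_i$, the height of the finite system at $x$
is $H_L(t)=S_x(\om(t))-S_0(\om(0))$. Its initial distribution is
$Z^{-1}\e{\te S_0}\di\nu$ for a normalizing constant $Z$. The two occurrences
of $S_0$ cancel in
\[
\Ev\e{\te H_L(t)}=Z^{-1}\int\e{tG}\bigl(\e{\te S_x}\bigr)\di\nu.
\]
Differentiate, apply \eqref{eq:gen} to $\varphi=\e{tG}(\e{\te S_x})$, and undo
the change of measure:
\begin{equation}
\frac{\mathrm d}{\mathrm dt}\Ev\e{\te H_L(t)}
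=(p-q)\,\Ev\bigl[(\om_L(0)-\om_{-L}(0))\,\e{\te H_L(t)}\bigr].\label{eq:odeL}
\end{equation}

Now let $L\to\infty$. The height $H_L$ obeys \eqref{eq:dom}, and it agrees
with $h_x^{\la,\vr}$ on $[0,t]$ once $[-L,L]$ contains the block of $x$. So
$\e{\te H_L(\tau)}\to\exp\{\te h_x^{\la,\vr}(\tau)\}$ in mean square. The
variables $\om_L(0)-\om_{-L}(0)-(\vr-\la)$ are bounded and orthogonal, so they
tend to zero weakly in $L^2(\Pv)$. The right side of \eqref{eq:odeL} at time
$\tau\le t$ therefore converges boundedly to $(p-q)(\vr-\la)M(\tau)$.
Integrating over $[0,t]$ gives \eqref{eq:ode}.
\end{proof}

\head{Proof of the upper bound}
We keep track of the density, since Section \ref{sc:lb} uses the estimate at a
density that varies with $t$.

\begin{pr}\label{pr:ub}
There is a constant $c=c(p)\in(0,1)$ such that, for all $\vr\in(0,1)$, $t>0$
and $x\in\Zb$ with $u=x-V^\vr t>0$,
\[
\Pv\{Q^\vr(t)>x\}\le\exp\bigl\{-c\vr(1-\vr)\min(u^3/t^2,\,u)\bigr\}.
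\]
\end{pr}

\begin{proof}
{\sl Case 1:} $u\le8t$. Let $\te=(p-q)u/(4t)$ and consider the three densities
\[
\vr=r(\beta),\qquad\la=r(\beta-\te),\qquad\sigma=r(\beta-2\te).
\]
We have $\te/2\le p-q$, and $q\e{p-q}\le p$ because $y\e{-y}$ increases on
$[0,1]$. So $s=\te/2$ is allowed in Lemma \ref{lm:comp}. Apply in turn
\eqref{eq:mono}, \eqref{eq:link}, the Cauchy--Schwarz inequality and Lemma
\ref{lm:exp}:
\begin{align*}
\Pv\{Q^\vr(t)>x\}&\le\Pv\{Q^{\la,\vr}(t)>x\}
\le\Ev\exp\bigl\{\tfrac\te2\bigl(h_x^{\la,\vr}(t)-h_x^{\la,\sigma}(t)\bigr)\bigr\}\\
&\le\bigl(\Ev\exp\{\te h_x^{\la,\vr}(t)\}\bigr)^{1/2}
\bigl(\Ev\exp\{-\te h_x^{\la,\sigma}(t)\}\bigr)^{1/2}\\
&=\exp\bigl\{\tfrac12\bigl(\Lambda(\beta)-2\Lambda(\beta-\te)
+\Lambda(\beta-2\te)\bigr)\bigr\}\\
&=\exp\bigl\{\tfrac12\te^2\Lambda''(\xi)\bigr\}
\end{align*}
for some $\xi\in[\beta-2\te,\beta]$. Since $r'\le1/4$, we have
$V^{r(\xi)}t-x\le\te t-u\le-u/2$. Since $|(\log r')'|\le1$ and $\te\le2$, we
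have $r'(\xi)\ge\e{-4}\vr(1-\vr)$. By \eqref{eq:der} the claim holds with
$c=\e{-4}(p-q)^2/64$.

{\sl Case 2:} $u>8t$. The second class particle steps to the right at rate at
most one, so $\Ev\e{Q^\vr(t)}\le\e{(\mathrm e-1)t}\le\e{2t}$. As $x\ge u-t$,
Markov's inequality gives $\Pv\{Q^\vr(t)>x\}\le\e{3t-u}\le\e{-u/2}$.
\end{proof}

It follows that
\begin{equation}
\Pv\{Q^\vr(t)-V^\vr t>yt^{2/3}\}\le2\e{-c\vr(1-\vr)y}
\qquad\text{for }t\ge1,\ y\ge0.\label{eq:tail}
\end{equation}
Indeed, for $y\le2$ the right side exceeds one. For $y>2$ take
$x=\lfloor V^\vr t+yt^{2/3}\rfloor$; then $u\ge(y-1)t^{2/3}$ and
$\min(u^3/t^2,u)\ge y-1$.

The map $\om\mapsto(1-\om_{-i})_{i\in\Zb}$ takes ASEP to ASEP with the same
rates. It shows that $-Q^\vr(t)$ has the law of $Q^{1-\vr}(t)$. Because
$V^{1-\vr}=-V^\vr$, the bound \eqref{eq:tail} holds for the left tail too.
Integrating both tails against $my^{m-1}\di y$ yields
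\[
\Ev\biggl|\frac{Q^\vr(t)-V^\vr t}{t^{2/3}}\biggr|^m
\le\frac{4\,\Gamma(m+1)}{(c\vr(1-\vr))^m}\le(Cm)^m
\]
for $t\ge1$ and $m\ge1$. This is the upper bound of Theorem \ref{tm:main}.

\section{Lower bound}\label{sc:lb}

Since $f$ is strictly concave, lowering the density changes the mean height by
more than its linear approximation. We show that this forces second class
particles to travel far.

\head{Lowering the density site by site}
Fix $0<\la<\vr<1$. For $k\ge0$ let $Q_k(t)$ be the second class particle,
started at the origin, when sites $1,\dots,k$ have density $\la$ and all other
sites have density $\vr$.

\begin{lm}\label{lm:sum}
For all $x\in\Zb$ and $t\ge0$,
\[
\Ev h^\vr_x(t)-\Ev h^{\la,\vr}_x(t)
=(\vr-\la)\sum_{k=0}^\infty\Pv\{Q_k(t)>x+k\}.
\]
\end{lm}

\begin{proof}
Let $g_k$ be the height at $x$ at time $t$ when sites $-k+1,\dots,0$ have
density $\la$ and all others have density $\vr$. Then $g_0=h_x^\vr(t)$. Since
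blocks are finite, $g_k=h_x^{\la,\vr}(t)$ for all large $k$, so
$\Ev g_k\to\Ev h_x^{\la,\vr}(t)$ by \eqref{eq:dom}.

The initial configurations of $g_k$ and $g_{k+1}$ agree unless
$\la\le U_{-k}<\vr$. This event has probability $\vr-\la$ and is independent
of the other sites, the clocks and the arrows. When it occurs there is one
discrepancy, initially at $-k$. By \eqref{eq:count}, $g_k-g_{k+1}$ is then the
indicator that this discrepancy is to the right of $x$ at time $t$. Shifting
the lattice by $k$ gives
$\Ev g_k-\Ev g_{k+1}=(\vr-\la)\Pv\{Q_k(t)>x+k\}$. Sum over $k$.
\end{proof}

We have two bounds for the terms of this sum. First, by \eqref{eq:mono},
\begin{equation}
\Pv\{Q_k(t)>x+k\}\le\Pv\{Q^\la(t)>x+k\}.\label{eq:far}
\end{equation}
Second, the Radon--Nikodym derivative of the initial distribution for $Q_k$
with respect to that for $Q^\vr$ has second moment
\[
\Bigl(\frac{\la^2}{\vr}+\frac{(1-\la)^2}{1-\vr}\Bigr)^k
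=\Bigl(1+\frac{(\vr-\la)^2}{\vr(1-\vr)}\Bigr)^k.
\]
So the Cauchy--Schwarz inequality, together with $x+k\ge x$, gives
\begin{equation}
\Pv\{Q_k(t)>x+k\}\le\exp\Bigl\{\frac{k(\vr-\la)^2}{2\vr(1-\vr)}\Bigr\}\,
\Pv\{Q^\vr(t)>x\}^{1/2}.\label{eq:near}
\end{equation}

\head{Proof of the lower bound}
We use \eqref{eq:far} for large $k$ and \eqref{eq:near} for small $k$.

\begin{pr}\label{pr:lb}
Let $\vr\in(0,1)$. There is a constant $C$ such that, whenever $t\ge1$,
$x\in\Zb$, and $u=x-V^\vr t$ satisfies $t^{2/3}\le u\le(p-q)\vr t/4$,
\[
\Pv\{Q^\vr(t)>x\}\ge\exp\{-Cu^3/t^2\}.
\]
\end{pr}

\begin{proof}
Define $\la$ by $(p-q)(\vr-\la)t=2u$. Then $\vr/2\le\la<\vr$ and
$V^\la t=x+3u$. By \eqref{eq:count}, $h_x^{\la,\vr}(t)\le h_x^\la(t)$. Hence
Lemma \ref{lm:sum} and \eqref{eq:mean} give
\begin{equation}
\sum_{k=0}^\infty\Pv\{Q_k(t)>x+k\}\ge t\,\frac{f(\vr)-f(\la)}{\vr-\la}-x
=(p-q)(\vr-\la)t-u=u.\label{eq:total}
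\end{equation}

Let $n=\lceil Ru\rceil$ with $R\ge3$, and put
$c_1=c\vr(1-\vr)/2\le c\la(1-\la)$. Use \eqref{eq:far}, then \eqref{eq:tail}
at density $\la$, and $t^{2/3}\le u$:
\[
\sum_{k>n}\Pv\{Q_k(t)>x+k\}\le\sum_{k>n}2\e{-c_1(k-3u)/u}
\le\frac{2u}{c_1}\,\e{-c_1(R-3)}.
\]
Fix $R=R(p,\vr)$ so that this is at most $u/2$. The terms $0\le k\le n$ of
\eqref{eq:total} then add up to at least $u/2$, and by \eqref{eq:near}
\[
\frac u2\le(n+1)\exp\Bigl\{\frac{n(\vr-\la)^2}{2\vr(1-\vr)}\Bigr\}\,
\Pv\{Q^\vr(t)>x\}^{1/2}.
\]
Here $n+1\le(R+2)u$ and $n(\vr-\la)^2\le Cu^3/t^2$. Therefore
$\Pv\{Q^\vr(t)>x\}\ge(2R+4)^{-2}\exp\{-Cu^3/t^2\}$. As $u^3/t^2\ge1$, the
prefactor can be absorbed into $C$.
\end{proof}

Take $x=\lceil V^\vr t+t^{2/3}\rceil$, so that $t^{2/3}\le u\le2t^{2/3}$. The
proposition applies once $t\ge t_0=\bigl(8/((p-q)\vr)\bigr)^3$, and gives
\begin{equation}
\Pv\{Q^\vr(t)-V^\vr t>t^{2/3}\}\ge\e{-8C}.\label{eq:pos}
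\end{equation}
This implies the lower bound for every $m\ge1$, and Theorem \ref{tm:main} is
proved.

\begin{proof}[Proof of Corollary \ref{cor:curr}]
The variance identity of \cite{se,varj2nd} was not needed above, but a form of
it is contained in Lemmas \ref{lm:exp} and \ref{lm:sum}. (The analogous fact
for last-passage percolation is noted in \cite{EJS}.) Fix $x$ and $t$, write
$\vr=r(\beta)$ and $\la=r(\beta-\te)$, and let $\te\searrow0$. Since blocks
are finite, $h_x^{\la,\vr}(t)\to h_x^\vr(t)$ and $Q_k(t)\to Q^\vr(t)$ almost
surely. By \eqref{eq:dom}, taking logarithms in Lemma \ref{lm:exp} and
expanding gives
\[
\te\,\Ev h_x^{\la,\vr}(t)+\tfrac12\te^2\,\Vv h_x^\vr(t)
=\te\Lambda'(\beta)-\tfrac12\te^2\Lambda''(\beta)+o(\te^2).
\]
For $\la\ge\vr/2$ the terms of the sum in Lemma \ref{lm:sum} are dominated by
the summable sequence $\Pv\{Q^{\vr/2}(t)>x+k\}$. So that lemma,
\eqref{eq:mean} and \eqref{eq:der} give
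\[
\Ev h_x^{\la,\vr}(t)=\Lambda'(\beta)-\te\vr(1-\vr)\Ev(Q^\vr(t)-x)^++o(\te).
\]
Comparing the coefficients of $\te^2$ we find
\[
\Vv h_x^\vr(t)=\vr(1-\vr)\bigl(2\,\Ev(Q^\vr(t)-x)^++x-V^\vr t\bigr).
\]
At $x=[V^\vr t]$ the right side has order $t^{2/3}$, by \eqref{eq:tail} and
\eqref{eq:pos}.
\end{proof}

{\sl Remark.} The curvature of $f$ enters each half of the proof once. In the
upper bound it limits $\te$ to order $u/t$, which makes $\te^2\Lambda''$ of
order $-u^3/t^2$. In the lower bound it makes the right side of
\eqref{eq:total} positive for a density change of order $u/t$, and such a
change on order $u$ sites costs a factor $\exp\{Cu^3/t^2\}$. Both exponents
are of order one when $u$ is of order $t^{2/3}$.

\end{document}
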